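\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Density Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\CAT}{\operatorname{CAT}}

\begin{document}

\title[A short proof of density of commensurators]{A short proof of density of commensurators for right-angled buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a locally finite regular right-angled building and let $\G_0$ be the standard uniform lattice in $G=\Aut(X)$. Haglund and Kubena--Thomas proved that $\G_0$ has dense commensurator in $G$. We give a short proof, in which the approximating elements are defined by a formula. The formula comes from an action of $\G_0$ on $\G_0\times C$, where $C$ is a finite set of chambers, and it is justified by checking the defining relations of $\G_0$ and counting the chambers in a ball.
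\end{abstract}

\maketitle

\section*{Introduction}

Let $\G$ be a subgroup of a group $G$. An element $g\in G$ \emph{commensurates} $\G$ if $\G\cap g\G g^{-1}$ has finite index both in $\G$ and in $g\G g^{-1}$. Such elements form a subgroup $\Comm_G(\G)$, the \emph{commensurator}. For irreducible lattices in connected center-free semisimple Lie groups without compact factors, Margulis~\cite{M} showed that density of the commensurator characterizes arithmeticity. This makes it natural to ask about density when $G$ is the automorphism group of a locally finite polyhedral complex. For uniform tree lattices, density was established by Bass--Kulkarni~\cite{BK} in the biregular case and by Liu~\cite{Liu} in general.

This note concerns regular right-angled buildings. Each of these carries a \emph{standard uniform lattice}, a graph product of finite cyclic groups acting simply transitively on the chambers (see Section~\ref{ss:buildings}). We give a new proof of the following result.

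\begin{maintheorem}
If $X$ is a locally finite regular right-angled building, with automorphism group $G$ and standard uniform lattice $\G_0$, then $\Comm_G(\G_0)$ is dense in $G$.
\end{maintheorem}

The theorem is due to Haglund~\cite[Theorem 4.30]{H08} and, independently, to Kubena--Thomas~\cite{KT}. It has recently been applied by Le Boudec--Reid~\cite{LR}. The proof in~\cite{KT} builds a complex of groups over each combinatorial ball by successive ``unfoldings''. Two inductions show that this complex of groups has universal cover $X$ and that it covers the one defining $\G_0$. The theory of group actions on complexes of groups then supplies the commensurating elements.

Our argument runs as follows. Suppose that $g\in G$ takes chambers to chambers, and identify the chambers with the elements of $\G_0$. We enlarge a given ball to a finite set $C$ which satisfies one simple closure condition, and let $\G_0$ act on the right on $\G_0\times C$. A generator moves the second coordinate around a panel if that panel lies in $C$. Otherwise it multiplies the first coordinate by the rotation about the $g$--image of the panel. We then put
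\[
h(\gamma)=u\,g(x),\qquad\text{where } (u,x)=(1,1)\cdot\gamma .
\]
The map $h$ sends balls onto balls of the same size, so it is a bijection. It agrees with $g$ on the given ball by construction, and it commensurates $\G_0$ because $C$ is finite. Apart from the presentation of $\G_0$, the only input is the normal form theorem for graph products. No complexes of groups, covering theory or curvature conditions are involved, and $g$ need not preserve types.

If $X$ has a tree as a direct factor, it may also have automorphisms which do not take chambers to chambers, such as a unit translation when $X$ is a line. The reduction in~\cite[Section 4.1]{KT} does not consider these. We treat them separately in Section~\ref{ss:remaining}, so that the theorem is proved for all cellular isometries.

Several ideas here are borrowed. The plan of extending an automorphism from a finite piece of $X$, using the rotations about its boundary, is that of~\cite{KT}. The use of such pieces to produce finite index subgroups goes back to Scott~\cite{Sc}, and was developed for graph products in~\cite{H08}. The rule ``move inside $C$ if possible, and otherwise stay put'' is a form of the completion of Stallings~\cite{St} and Haglund--Wise~\cite{HW}. Huang--Mj~\cite[Section 4.3]{HM} extend group actions to such completions in their work on commensurators. Defining an automorphism by transporting galleries is the method of Haglund's atlases~\cite[Section 6]{H06}; see also~\cite{Sh}. Descriptions of commensurating elements by finite data appear in~\cite{LMZ,MNS,F}. Our contribution is the direct implementation in Sections~\ref{s:action} and~\ref{ss:approx}, which never has to identify the structure of a finite index subgroup or of a universal cover.

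\section{Background}\label{s:background}

We describe the building in Section~\ref{ss:buildings} and its automorphisms in Section~\ref{ss:automorphisms}. Section~\ref{ss:quoted} states the two results that we quote.

\subsection{Right-angled buildings}\label{ss:buildings}

Let $(W,S)$ be a right-angled Coxeter system with $S$ finite and nonempty, so that $m_{st}\in\{2,\infty\}$ for $s\ne t$. Fix integers $q_s\geq2$ for $s\in S$. The standard uniform lattice is
\[
\G=\G_0=\bigl\langle\, a_s\ (s\in S) \bigm| a_s^{q_s}=1,\ \ a_sa_t=a_ta_s \text{ if } m_{st}=2\,\bigr\rangle .
\]
A subset $T\subseteq S$ is \emph{spherical} if $m_{st}=2$ for all distinct $s,t\in T$. The subgroup $A_T=\langle a_s\mid s\in T\rangle$ is then the direct product of the groups $A_s=\langle a_s\rangle\cong\Z/q_s\Z$ with $s \in T$. We call a coset $xA_T$, with $T$ spherical, a \emph{residue} of \emph{type} $T$ and \emph{rank} $|T|$. The residues of rank $0$ are the \emph{chambers}, which we identify with the elements of $\G$. Those of rank $1$ are the \emph{panels}.

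The regular building $X$ of type $(W,S)$ and parameters $\{q_s\}$ is the geometric realization of the poset of residues, and $\G$ acts on it by left multiplication (see~\cite{D,HP}). In the usual piecewise Euclidean metric, each interval of this poset spans a unit cube, and these cubes make $X$ a $\CAT(0)$ cube complex. The edges of this cube complex join nested residues whose ranks differ by one. The link of a chamber is the \emph{nerve}, the simplicial complex of nonempty spherical subsets of $S$.

Two distinct chambers are \emph{adjacent} if they lie in a common panel. We write $B(x,n)$ for the set of chambers within $n$ adjacencies of $x$. This set is finite, and its size does not depend on $x$, since $B(x,n)=xB(1,n)$.

\subsection{Automorphisms}\label{ss:automorphisms}

Let $G^+$ be the group of permutations of $\G$ which permute the set of residues. Its elements preserve inclusion, rank and adjacency, but may change types, and may do so differently at different chambers. An automorphism of the cube complex which preserves the set of chambers belongs to $G^+$, because the rank of a vertex is its edge distance from that set.

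The group $G=\Aut(X)$ consists of the cellular isometries of $X$, with the compact-open topology. One may take the cells to be either the simplices, as in~\cite{KT}, or the cubes. In both cases $G$ contains $G^+$ and acts by automorphisms of the cube complex, whose edges are the simplicial edges of length one. We use nothing else about $G$. Note that if $g,h_n\in G^+$ and $h_n$ agrees with $g$ on $B(1,n)$ for each $n$, then $h_n\to g$.

\subsection{Normal forms and product decompositions}\label{ss:quoted}

A \emph{word} is a finite sequence of \emph{letters}, each a nontrivial element of some $A_s$. We need the normal form theorem for graph products in the following form.

\begin{theorem}[Green~\cite{Gr}; see also~\cite{HsW}]\label{t:normal}
Let $w_0$ be a shortest word representing $x\in\G$. Every word representing $x$ can be transformed into $w_0$ by moves of two kinds:
\begin{enumerate}
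\item exchange consecutive letters from $A_s$ and $A_t$, where $m_{st}=2$;
\item replace two consecutive letters from the same $A_s$ by their product, omitting it if it is trivial.
\end{enumerate}
\end{theorem}

The second result is needed only in Section~\ref{ss:remaining}. A cube complex is \emph{irreducible} if it is not a nontrivial product.

\begin{theorem}[{Caprace--Sageev~\cite[Proposition 2.6]{CS}}]\label{t:product}
Let $X_1,\dots,X_m$ be irreducible finite-dimensional $\CAT(0)$ cube complexes, none of which is a point. Every automorphism of $X_1\times\dots\times X_m$ is a product of isomorphisms $X_i\to X_{\pi(i)}$, for some permutation $\pi$.
\end{theorem}

\section{An action of the standard lattice}\label{s:action}

After a lemma on rotations (Section~\ref{ss:rotations}) and the choice of the set $C$ (Section~\ref{ss:closed}), we construct the action of $\G$ on $\G\times C$ in Section~\ref{ss:action}.

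\subsection{Rotations}\label{ss:rotations}

The \emph{rotation} about a panel $P=xA_s$ is the element
\[
r_P=xa_sx^{-1}\in\G .
\]
It does not depend on the choice of $x\in P$. The next lemma makes no mention of types, which is why we will be able to handle every element of $G^+$.

\begin{lemma}\label{l:rotations}
Let $P$ and $Q$ be panels.
\begin{enumerate}
\item The rotation $r_P$ has order $|P|$, permutes $P$ transitively, and preserves every residue containing $P$.
\item If $P$ and $Q$ lie in a common residue of rank $2$, then $r_P$ and $r_Q$ commute. If in addition $P\cap Q=\emptyset$, then $r_P=r_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $P=xA_s$ we have $r_P^kx=xa_s^k$, and $r_PxA_T=xA_T$ whenever $s\in T$. This gives (1). For (2), let the residue be $xA_sA_t$. Since $A_sA_t$ is abelian, all its panels of type $s$ have rotation $xa_sx^{-1}$, and all its panels of type $t$ have rotation $xa_tx^{-1}$. These two elements commute, and any two of its panels of different types intersect.
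\end{proof}

\subsection{Square-closed sets}\label{ss:closed}

Call a set $C\subseteq\G$ \emph{square-closed} if, for all $x\in\G$ and all $s,t\in S$ with $m_{st}=2$,
\[
xA_s\subseteq C \ \text{ and }\ xA_t\subseteq C \quad\Longrightarrow\quad xA_sA_t\subseteq C .
\]

\begin{lemma}\label{l:closed}
Each ball $B(1,n)$ is contained in a finite square-closed set.
\end{lemma}

\begin{proof}
Let $\ell_s(x)$ be the least number of letters from $A_s$ in a word representing $x$, and put
\[
C=\{x\in\G\mid \ell_s(x)\leq n\text{ for all }s\in S\}\supseteq B(1,n).
\]
No move in Theorem~\ref{t:normal} increases the number of letters from any $A_s$. A shortest word for $x$ therefore has exactly $\ell_s(x)$ letters from each $A_s$. Thus $C\subseteq B(1,n|S|)$, and $C$ is finite.

Right multiplication by an element of $A_t$ does not change $\ell_p$ for $p\neq t$. So if $m_{st}=2$, $a\in A_s$ and $b\in A_t$, then $\ell_p(xab)=\ell_p(xa)$ for $p\neq t$, while $\ell_t(xab)=\ell_t(xba)=\ell_t(xb)$. Hence $xa,xb\in C$ implies $xab\in C$.
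\end{proof}

\subsection{The action}\label{ss:action}

Fix $g\in G^+$ and a square-closed set $C$. Write $r(x,s)$ for the rotation about the panel $g(xA_s)$. For $(u,x)\in\G\times C$ and $s\in S$, define
\begin{equation}\label{e:action}
(u,x)\cdot a_s=
\begin{cases}
(u,\ xa_s) & \text{if } xA_s\subseteq C,\\
(u\,r(x,s),\ x) & \text{otherwise.}
\end{cases}
\end{equation}

\begin{proposition}\label{p:action}
Formula~\eqref{e:action} defines a right action of $\G$ on $\G\times C$.
\end{proposition}

\begin{proof}
We check the defining relations at a point $(u,x)$. Applying $a_s$ exactly $k$ times gives $(u,xa_s^k)$ in the first case of~\eqref{e:action}, and $(u\,r(x,s)^k,x)$ in the second. Since $r(x,s)$ has order $|g(xA_s)|=q_s$, the relation $a_s^{q_s}=1$ holds.

Now let $m_{st}=2$. Up to exchanging $s$ and $t$, there are three cases.

\emph{Case 1: both $xA_s$ and $xA_t$ lie in $C$.} Then $xA_sA_t\subseteq C$, so both $a_sa_t$ and $a_ta_s$ send $(u,x)$ to $(u,xa_sa_t)$.

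\emph{Case 2: neither lies in $C$.} The two images are $(u\,r(x,s)r(x,t),x)$ and $(u\,r(x,t)r(x,s),x)$. They are equal by Lemma~\ref{l:rotations}(2), applied in the residue $g(xA_sA_t)$.

\emph{Case 3: $xA_s\subseteq C$ and $xA_t\not\subseteq C$.} Then $xa_sA_t\not\subseteq C$, since otherwise the closure condition at $xa_s$ would give $xA_sA_t\subseteq C$. So the two images are $(u\,r(xa_s,t),xa_s)$ and $(u\,r(x,t),xa_s)$. They are equal by Lemma~\ref{l:rotations}(2), because $g(xa_sA_t)$ and $g(xA_t)$ are disjoint panels of $g(xA_sA_t)$.
\end{proof}

\section{Proof of the Density Theorem}\label{s:proof}

In Section~\ref{ss:approx} we approximate the elements of $G^+$. This proves the theorem whenever automorphisms take chambers to chambers. Section~\ref{ss:remaining} deals with any others.

\subsection{Automorphisms which preserve chambers}\label{ss:approx}

\begin{proposition}\label{p:approx}
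For every $g\in G^+$ and $n\geq0$, there is an $h\in G^+$ which commensurates $\G$ and agrees with $g$ on $B(1,n)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:closed}, choose a finite square-closed set $C\supseteq B(1,n)$. Using the action of Proposition~\ref{p:action}, define $h\colon\G\to\G$ by
\[
h(\gamma)=u\,g(x),\qquad\text{where }(u,x)=(1,1)\cdot\gamma .
\]
Throughout the proof, $(u,x)$ denotes the pair associated in this way to $\gamma$.

\emph{Step 1: $h$ agrees with $g$ on $B(1,n)$.} A chamber $\gamma\in B(1,n)$ is reached from $1$ by crossing panels contained in $B(1,n)$. Only the first case of~\eqref{e:action} occurs along the way, so $(u,x)=(1,\gamma)$ and $h(\gamma)=g(\gamma)$.

\emph{Step 2: $h$ is a bijection.} In the two cases of~\eqref{e:action}, the chamber $h(\gamma a_s^k)$ equals $u\,g(xa_s^k)$ and $u\,r(x,s)^kg(x)$ respectively. In either case, by Lemma~\ref{l:rotations}(1),
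\[
h(\gamma A_s)=u\,g(xA_s).
\]
Taking the union over $s\in S$ gives $h(B(\gamma,1))=u\,g(B(x,1))=B(h(\gamma),1)$. By induction, $h$ maps $B(1,k)$ onto $B(h(1),k)$ for every $k$. These two balls have the same finite size, so $h$ restricts to a bijection between them. Since $k$ is arbitrary, $h$ is a bijection of $\G$.

\emph{Step 3: $h\in G^+$.} Let $T$ be spherical and $s\in T$. The residue $u\,g(xA_T)$ is unchanged when $(u,x)$ is replaced by $(u,x)\cdot a_s$, because $xa_sA_T=xA_T$ and $r(x,s)$ preserves $g(xA_T)$. Hence $h(\gamma A_T)\subseteq u\,g(xA_T)$. Both sets have $|A_T|$ elements, so they are equal. As $T$ varies, $u\,g(xA_T)$ runs through all the residues containing $h(\gamma)$. Thus $h$ permutes the residues.

\emph{Step 4: $h$ commensurates $\G$.} The action~\eqref{e:action} commutes with left multiplication on the first coordinate, so it descends to an action on the finite set $C$. Let $\Lambda\leq\G$ be the stabilizer of $1\in C$, a subgroup of finite index. For $\lambda\in\Lambda$ we have $(1,1)\cdot\lambda=(v,1)$ for some $v\in\G$. Then $(1,1)\cdot\lambda\gamma=(vu,x)$, so $h(\lambda\gamma)=v\,h(\gamma)$ for all $\gamma$. That is, $h\lambda h^{-1}=v$. Therefore
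\[
h\Lambda h^{-1}\leq\G\cap h\G h^{-1}.
\]
Like $\Lambda$, the group $h\Lambda h^{-1}$ has finitely many orbits of chambers. As $\G$ and $h\G h^{-1}$ act freely on the chambers, it has finite index in both.
\end{proof}

If $g$ preserves types then so does $h$, by the formula in Step 2. So the same argument gives density in the group of type-preserving automorphisms.

\subsection{The remaining automorphisms}\label{ss:remaining}

\begin{lemma}\label{l:remaining}
For every automorphism $g$ of the cube complex $X$, there is an automorphism $k$ which commensurates $\G$ and satisfies $k^{-1}g\in G^+$.
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_m$ be the components of the graph on $S$ in which $s$ and $t$ are joined when $m_{st}=\infty$. Correspondingly, $\G=\G_1\times\dots\times\G_m$ and $X=X_1\times\dots\times X_m$, and the chambers of $X$ are the tuples of chambers of the factors. The nerve of $S_i$ is not a nontrivial join, so $X_i$ is irreducible. By Theorem~\ref{t:product}, $g$ is a product of isomorphisms $g_i\colon X_i\to X_j$, where $j=\pi(i)$. It suffices to find, for each $i$, an isomorphism $k_i\colon X_i\to X_j$ such that $k_i^{-1}g_i$ preserves the set of chambers and $k_i$ conjugates a finite index subgroup of $\G_i$ onto one of $\G_j$.

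Suppose first that $g_i$ maps the chambers onto the chambers. It then preserves rank and inclusion. Comparing the residues which contain $1$ with those which contain $g_i(1)$, we get a bijection $S_i\to S_j$ preserving the numbers $m_{st}$ and $q_s$. The resulting isomorphism $\G_i\to\G_j$ induces the required $k_i$.

Otherwise, $g_i$ or its inverse sends a chamber to a residue $R$ of type $T\neq\emptyset$. For $t\in T$, the $q_t$ residues of type $T-\{t\}$ in $R$ form a discrete join factor of the link of $R$. This link is isomorphic to the nerve of $S_i$ or of $S_j$, so it is not a nontrivial join, and must be discrete. Hence one of the isomorphic complexes $X_i$ and $X_j$ is a tree, and so both are. Each is bipartite, with the chambers and the panels as its two classes, and $g_i$ exchanges the classes. Comparing valences gives $q_s=|S_j|$ for all $s\in S_i$, and $q_s=|S_i|$ for all $s\in S_j$.

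Let $\Lambda_i$ be the kernel of the homomorphism $\G_i\to\Z/|S_j|\Z$ sending every $a_s$ to $1$. This homomorphism restricts to an isomorphism on each panel stabilizer. So $\Lambda_i$ acts freely on $X_i$, and the quotient is the complete bipartite graph on $|S_j|$ chambers and $|S_i|$ panels. Symmetrically, a finite index subgroup $\Lambda_j\leq\G_j$ acts freely on $X_j$, with quotient the complete bipartite graph on $|S_i|$ chambers and $|S_j|$ panels. Choose an isomorphism between these quotients which exchanges chambers with panels. Any lift $k_i\colon X_i\to X_j$ conjugates $\Lambda_i$ onto $\Lambda_j$, and $k_i^{-1}g_i$ preserves the set of chambers.
\end{proof}

\begin{proof}[Proof of the Density Theorem]
The closure of $\Comm_G(\G)$ is a subgroup of $G$, and it contains $G^+$ by Proposition~\ref{p:approx}. Given $g\in G$, take $k$ as in Lemma~\ref{l:remaining}. Since $k^{-1}g\in G^+\leq G$, we have $k\in G$, and so $k\in\Comm_G(\G)$. Hence $g=k\,(k^{-1}g)$ lies in the closure.
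\end{proof}

\end{document}
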